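# Stable Pseudoisotopy Theory in Positive Scalar Curvature

Claude

*Autonomous unpublished manuscript*

## Abstract

Hertl proposed to measure the difference between isotopy and concordance of positive scalar curvature (psc) metrics by spaces of psc pseudoisotopies, and asked for an analogue of Igusa's stability theorem for these spaces. We construct the stabilisation map and prove that its twofold iterate is null-homotopic on every compact family. The stable psc pseudoisotopy space is therefore weakly contractible. As a consequence, a stability theorem in a range of degrees is equivalent to the statement that concordance implies isotopy in that range. We also prove a psc version of the stable parametrised $h$-cobordism theorem: stable families of psc $h$-cobordisms on $M$ are classified by Waldhausen's space $\Omega\mathrm{Wh}^{\mathrm{Diff}}(M)$. The results hold for every closed psc manifold, with no condition on dimension, fundamental group or spin structure.

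## 1 Introduction

The goal of this paper is to determine the stable pseudoisotopy theory of psc metrics.

### Background

Let $M$ be a closed manifold and $\mathrm{Riem}^+(M)$ its space of psc metrics. Two psc metrics are *isotopic* if a path in this space joins them. They are *concordant* if they are the two ends of a psc metric on $M\times[-1,1]$ that is a product near the boundary. Isotopic metrics are concordant, and the concordance-implies-isotopy conjecture asserts the converse.

The conjecture holds in dimensions two and three [RS01, BK19] and fails in dimension four [Ru01]. For simply connected manifolds of dimension at least five, Walsh proved it for concordances constructed by surgery [Wa11]. Botvinnik announced a proof for all concordances on such manifolds [Bo13], but the later literature treats the question as open [ERW22, §9], [FH26, Appendix E].

Hertl [He23] turned the question into a comparison of spaces. He constructed the space $\widetilde{\mathcal R}^+(M)$ of psc block metrics, whose homotopy groups consist of concordance classes, and a comparison map to it from $\mathrm{Riem}^+(M)$. His strong conjecture says that this map is a weak equivalence, and he disproved it in dimensions two and three. Frenck and Hertl have since identified the homotopy groups of $\widetilde{\mathcal R}^+(M)$ in high dimensions with Stolz's bordism groups [FH26]. What remains to be understood is the homotopy fibre of the comparison map.

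### Smooth pseudoisotopies as a model

For diffeomorphisms, the corresponding fibre is computed in three steps.

1. Hatcher's spectral sequence [Ha78] assembles it from the smooth pseudoisotopy spaces $C(M\times I^p)$.
2. Igusa's theorem [Ig88] says that the stabilisation $C(N)\to C(N\times I)$ is $m$-connected if $\dim N\ge\max(2m+7,3m+4)$.
3. The stable parametrised $h$-cobordism theorem [WJR13] identifies the stable space of $h$-cobordisms with $\Omega\mathrm{Wh}^{\mathrm{Diff}}(M)$, which is accessible to algebraic $K$-theory.

Hertl carried out the first step for psc metrics. His spectral sequence starts with the homotopy groups of spaces $C^{\mathrm{psc}}(M\times I^p)$ of psc pseudoisotopies. His thesis closes by asking for the second step [He23, Chapter 7].

### Statement of the results

Fix a psc metric $g_0$ on $M$ and write $C_p=C^{\mathrm{psc}}(M\times I^p)$. In Section 2 we define the stabilisation $\sigma\colon C_p\dashrightarrow C_{p+1}$. It bends a pseudoisotopy into the shape of a U, as in the smooth theory. The dashed arrow indicates that it is defined on a weakly equivalent space.

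**Theorem A.** *For every closed psc manifold $(M,g_0)$ and every $p\ge0$, the composite $\sigma\circ\sigma\colon C_p\dashrightarrow C_{p+2}$ is null-homotopic on every compact family. In particular, the stable psc pseudoisotopy space $\operatorname{hocolim}_pC_p$ is weakly contractible.*

So the stable theory, which carries the $K$-theoretic information in the smooth case, is trivial for psc metrics. Two stabilisations suffice, independently of the degree and of the dimension.

This determines what an Igusa theorem would have to say. Let $\mathcal R_p$ be the space of psc metrics on $M\times I^p$ that are standard near the boundary, so that $\mathcal R_0=\mathrm{Riem}^+(M)$. Let
$$c_{p,q}\colon\pi_q(\mathcal R_p)\longrightarrow\pi_{p+q}\big(\widetilde{\mathcal R}^+(M)\big)$$
be the comparison map for $M\times I^p$. The *kernel* of a pointed map is the preimage of the base point.

**Theorem B.** *For all $m,p_0\ge0$, the following are equivalent.*

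*(a) The map $\sigma\colon\pi_q(C_p)\to\pi_q(C_{p+1})$ has trivial kernel for all $q\le m$ and $p\ge p_0$.*

*(b) The space $C_p$ is $m$-connected for all $p\ge p_0$.*

*(c) For all $p\ge p_0$, the map $c_{p,q}$ has trivial kernel for $q\le m$ and is surjective for $q\le m+1$.*

*If instead the map in (a) is surjective for all $q\le m$ and $p\ge p_0$, then (a)–(c) hold with $p_0+2$ in place of $p_0$.*

Condition (c) is the strong conjecture for the manifolds $M\times I^p$ in a range of degrees.

The third step of the smooth theory has an unconditional counterpart. For a compact manifold $X$, let $\mathcal H_p(X)$ be the set of equivalence classes of bundles over $X$ of $h$-cobordisms on $M\times I^p$. Let $\mathcal H^{\mathrm{psc}}_p(X)$ be the corresponding set for bundles with a fibrewise psc metric that extends the given metric on the incoming boundary. Section 5 has the precise definitions.

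**Theorem C.** *Forgetting the metric induces a bijection*
$$\operatorname{colim}_p\mathcal H_p^{\mathrm{psc}}(X)\xrightarrow{\ \cong\ }\operatorname{colim}_p\mathcal H_p(X)\cong[X,\Omega\mathrm{Wh}^{\mathrm{Diff}}(M)].$$
*More precisely, every bundle carries such a metric after three stabilisations, and any two such metrics on the same bundle become equivalent after three stabilisations.*

The second bijection is [WJR13, Theorem 0.1]. The first holds for arbitrary cobordisms in place of $h$-cobordisms.

The proofs rest on a symmetry. The $k$-fold stabilisation of a pseudoisotopy can be made invariant under rotations of the $k$ new coordinates. We deform $\mathbb R^k$, at a small cost in scalar curvature, so that it contains a long thin finger. For $k=3$, the curvature of the finger dominates everything else. For $k=2$ its cylindrical part is flat, and we push the pseudoisotopy out through its tip.

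The ingredients have a history. Thin fingers come from the surgery theorem of Gromov and Lawson [GL80], and shrinking non-abelian orbits is due to Lawson and Yau [LY74]. Wiemeler showed that a circle action with a fixed component of codimension two admits invariant psc metrics [Wi16]. Bär and Hanke showed that on closed manifolds these metrics form a contractible space [BH25]. This is the closest precedent for Theorem A. We need a relative statement, with one free face and with the psc condition imposed on that face too, and we prove it by a direct construction.

These theorems do not decide the concordance-implies-isotopy conjecture in any dimension $\ge5$. They show that stable pseudoisotopy theory cannot supply a counterexample, and that proving a stability theorem amounts to proving the conjecture in a range.

### Outline

Section 2 constructs the stabilisation. Sections 3, 4 and 5 prove Theorems A, B and C, respectively. Section 6 discusses what is left open. The curvature estimate at the tip of the finger is proved in the Appendix.

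## 2 Psc Pseudoisotopies and Their Stabilisation

We first recall Hertl's spaces. We then describe a way of spreading a pseudoisotopy along a hypersurface in Euclidean space, of which the stabilisation is a special case.

### 2.1 Foundations

As in [He23], we replace cubes by Euclidean spaces. Put $N_p=M\times\mathbb R^p$, with coordinate $y\in\mathbb R^p$ and metric $g=g_0+|dy|^2$.

**Definition 2.1.** A *psc pseudoisotopy of width $\rho$* is a psc metric $G$ on $N_p\times\mathbb R$ such that

- $G=g+dt^2$ on $\{|y|\ge\rho\}\cup\{t\le-\rho\}$, and
- $G=\partial G+dt^2$ on $\{t\ge\rho\}$, for some metric $\partial G$ on $N_p$.

The space $C_p$ is the colimit over $\rho$ of the spaces of such metrics, each with the $C^\infty$-topology. Its base point is $g+dt^2$.

A *family* is a continuous map from a compact space. The members of a family in $C_p$ have a common width $\rho$, and there is a $\kappa>0$ such that
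$$\mathrm{scal}(G)\ge2\kappa$$
for all members $G$. The same bound then holds for $g$ and $\partial G$. We keep the letters $\rho,\kappa$ for these constants, and all later choices are made uniformly over the family.

The *excess* of $G$ is the tensor $A=G-(g+dt^2)$. For a smooth function $s\colon\mathbb R^\ell\to\mathbb R$, define a tensor on $N_p\times\mathbb R^\ell$ by
$$G\langle s\rangle=g+g_{\mathrm{eucl}}+(\mathrm{id}\times s)^*A=(\mathrm{id}\times s)^*G+g_{\mathrm{eucl}}-ds^2. \tag{1}$$
It equals $g+g_{\mathrm{eucl}}$ where $s\le-\rho$, and $\partial G+g_{\mathrm{eucl}}$ where $s\ge\rho$. So $s$ only needs to be smooth near the slab $\{|s|\le\rho\}$.

**Lemma 2.2.** *Given a family in $C_p$ and a number $\ell$, there is an $\eta>0$ with the following property. If $|ds|=1$, $|D^2s|\le\eta$ and $|D^3s|\le\eta$ on $\{|s|\le\rho\}$, then $G\langle s\rangle$ is a Riemannian metric with scalar curvature at least $\kappa$, for every member $G$.*

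*Proof.* We only need to consider points $(n,v)$ with $|y|\le\rho$ and $|s(v)|\le\rho$. The 2-jet of $G\langle s\rangle$ at such a point is a continuous function of the 2-jet of $G$ at $(n,s(v))$ and of $(ds,D^2s,D^3s)(v)$. If the last two entries vanish, it is the 2-jet of the product of $G$ with a Euclidean space, whose scalar curvature is at least $2\kappa$. The claim follows by compactness. ∎

### 2.2 Walls

**Definition 2.3.** A *$k$-wall* is a smooth concave function $\phi\colon\mathbb R^k\times\mathbb R\to\mathbb R$ for which there is an $L>0$ such that

(i) $\phi(x,t)$ is independent of $t$ for $t\ge L$, and $\phi(0,L)>1$;

(ii) $\phi(x,t)<0$ if $|x|\ge L$ or $t\le-L$;

(iii) $|d\phi|=1$ on $\{\phi\le1\}$.

The set $\{\phi\ge0\}$ is a convex tube, closed at the bottom. By (iii), $\phi$ agrees on $\{\phi\le1\}$ with the signed distance to the boundary of this tube. By concavity and (i), $\phi$ is non-decreasing in $t$. All derivatives of $\phi$ are bounded on $\{\phi\ge-1\}$.

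To obtain examples, fix a smooth, concave, non-decreasing function $\omega\colon\mathbb R\to\mathbb R$ that is the identity on $(-\infty,1]$ and equals $2$ on $[3,\infty)$. Take a smooth convex tube around the positive $t$-axis, scale it up sufficiently, and compose its signed distance function with $\omega$.

For any function $\phi$ on a Euclidean space, write $\phi_\lambda(v)=\lambda\phi(v/\lambda)$. If $\phi$ is a $k$-wall and $\lambda$ is large, Lemma 2.2 shows that $G\langle\phi_\lambda\rangle$ has positive scalar curvature. By (i) and (ii), it lies in $C_{p+k}$. This construction preserves the base point.

**Lemma 2.4.** *For a family in $C_p$, the homotopy class of the family $G\langle\phi_\lambda\rangle$ in $C_{p+k}$ depends neither on the $k$-wall $\phi$ nor on the sufficiently large number $\lambda$.*

*Proof.* Independence of $\lambda$ is clear. Given two walls, consider $\phi^a=(1-a)\phi^0+a\phi^1$ for $a\in[0,1]$. These functions are concave and satisfy (i) and (ii) for a common $L$. A concave function with a positive value has $0$ as a regular value. So the sets $\{\phi^a\ge0\}$ form a smooth family of tubes, cylindrical above height $L$ and compact below it.

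Let $s^a$ be their signed distance functions. For some $c\in(0,1)$ these are smooth on $\{|s^a|\le c\}$, depend smoothly on $a$, and have uniformly bounded derivatives there. For large $\lambda$, Lemma 2.2 shows that $G\langle s^a_\lambda\rangle$ is the required homotopy. ∎

We denote the resulting operation on homotopy classes of families by $\sigma_k$, and put $\sigma=\sigma_1$.

To realise $\sigma$ on the level of spaces, fix a 1-wall $\phi$. Consider the space of pairs $(G,\lambda)$ such that $G$ has width less than $\lambda$ and $G\langle\phi_{\lambda'}\rangle\in C_{p+1}$ for all $\lambda'\ge\lambda$, with its compactly generated topology. It maps to $C_{p+1}$. Its projection to $C_p$ is a weak equivalence, because on any family we can raise $\lambda$ to a large constant. This zig-zag is the map $C_p\dashrightarrow C_{p+1}$ of the introduction.

**Lemma 2.5.** *We have $\sigma\circ\sigma_k=\sigma_{k+1}$.*

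*Proof.* Let $\phi$ be a $k$-wall with constant $L$ and let $\phi'$ be a 1-wall. For $\nu\ge L+1$, put
$$\Phi^\nu(x,x',t)=\phi\big(x,\phi'_\nu(x',t)\big).$$
Formula (1) gives
$$\big(G\langle\phi_\lambda\rangle\big)\langle\phi'_{\lambda\nu}\rangle=G\langle\Phi^\nu_\lambda\rangle .$$

The function $\Phi^\nu$ is a $(k+1)$-wall. It is concave because $\phi$ is concave and non-decreasing in its last variable. Conditions (i) and (ii) follow from $\phi'_\nu(0,t)>\nu>L$ for large $t$, and from the description of $\phi'$ as a distance function. For (iii), note that $\partial_t\phi(x,\phi'_\nu)\ne0$ only where $\phi'_\nu<L<\nu$, and there $|d\phi'_\nu|=1$.

On $\{|\Phi^\nu|\le1\}$ we have $\phi'_\nu\ge-L-1\ge-\nu$. By the chain rule, the derivatives of $\Phi^\nu$ of order at most three are bounded there, independently of $\nu$. Hence there is a $\lambda_0$ such that $G\langle\Phi^\nu_\lambda\rangle$ is psc for all $\lambda\ge\lambda_0$ and all $\nu\ge L+1$. These families are all homotopic and represent $\sigma_{k+1}$. For fixed large $\lambda$ and sufficiently large $\nu$, they also represent $\sigma\circ\sigma_k$. ∎

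## 3 The Double Stabilisation

This section proves Theorem A. We first construct metrics on $\mathbb R^k$ with a thin finger, and rotationally symmetric walls. We allow $k\in\{2,3\}$, because the case $k=3$ is needed in Section 5.

### 3.1 Construction of special metrics

Let $\mu(z)=c_0e^{-1/(1-z)}$ for $z<1$ and $\mu(z)=0$ for $z\ge1$. Put $\psi(z)=\int_z^\infty\mu$, and choose $c_0>0$ so that $\psi(0)=1$. Then
$$\psi'=-\mu\qquad\text{and}\qquad\psi''\ge\mu\ge0\quad\text{on }[0,\infty). \tag{2}$$
The *torpedo* of radius $\varepsilon$ is
$$T_\varepsilon=\{(z,w)\in\mathbb R\times\mathbb R^k:\ |w|^2+\varepsilon^2\psi(z/\varepsilon)=\varepsilon^2\}.$$
It is a smooth convex hypersurface of revolution. Its tip is at the origin, and it is a round cylinder for $z\ge\varepsilon$.

Geodesic polar coordinates at the tip identify $T_\varepsilon$ with $\mathbb R^k$. Writing $r=|x|$, we have $z=z(r)$ and $|w|=\tau(r)$, where $z'^2+\tau'^2=1$, and the induced metric is $dr^2+\tau^2g_{S^{k-1}}$. The function $z(|x|)$ is smooth on $\mathbb R^k$ and satisfies $0\le z(r)\le r$. The function $\tau$ is concave with $0\le\tau'\le1$. There are constants $r_\varepsilon,c_\varepsilon\ge0$, proportional to $\varepsilon$, such that
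$$\tau(r)=\varepsilon\quad\text{and}\quad z(r)=r-c_\varepsilon\qquad\text{for }r\ge r_\varepsilon.$$

Fix a smooth function $\beta\colon\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $\Lambda>r_\varepsilon$, define
$$f(r)=\begin{cases}\tau(r),&r\le\Lambda,\\ \varepsilon\,(r/\varepsilon)^{\beta(r/\Lambda)},&r\ge\Lambda.\end{cases}$$
For $a\in[0,1]$, put
$$f_a=(1-a)r+af,\qquad h_a=dr^2+f_a^2\,g_{S^{k-1}}.$$
The $h_a$ are smooth metrics on $\mathbb R^k$. The metric $h_0$ is Euclidean, and every $h_a$ is Euclidean on $\{r\ge2\Lambda\}$.

**Lemma 3.1.** *Let $\varepsilon>0$ and $0<\delta\le1$. If $\Lambda$ is sufficiently large, then $|f'|\le\delta f$ and $|f''|\le\delta f$ on $[r_\varepsilon,\infty)$, and $\mathrm{scal}(h_a)\ge-6\delta$ for all $a$.*

*Proof.* On $[r_\varepsilon,\Lambda]$ the function $f$ is constant. On $[\Lambda,\infty)$ the first two derivatives of $\log f$ are $O(\Lambda^{-1}\log\Lambda)$. This gives the first claim.

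By formula (A.1) of the Appendix,
$$\mathrm{scal}(h_a)=(k-1)(k-2)\frac{1-f_a'^2}{f_a^2}-2(k-1)\frac{f_a''}{f_a}.$$
For $r\le\Lambda$ this is non-negative, since $0\le f_a'\le1$ and $f_a''\le0$. For $r\ge\Lambda\ge1/\delta$ we have $|f_a'|\le\delta f_a$ and $|f''_a|\le\delta f_a$, so it is at least $-2\delta^2-4\delta$. ∎

The finger has to be cut off in the directions of $y$ and $t$. For $\Lambda'>\rho$, put
$$\chi(y,t)=\big(1-\beta(|y|/\Lambda')\big)\big(1-\beta(-t/\Lambda')\big),\qquad B_a=g+dt^2+h_{a\chi(y,t)}.$$
The function $\chi$ equals $1$ near the set
$$U=\{|y|\le\rho,\ t\ge-\rho\},$$
and it is independent of $t$ for $t\ge0$.

**Lemma 3.2.** *Suppose that $6\delta<\min\mathrm{scal}(g_0)$ and that $\Lambda$ is as in Lemma 3.1. If $\Lambda'$ is sufficiently large, then $a\mapsto B_a$ is a path in $C_{p+k}$ starting at the base point.*

*Proof.* The metrics $B_a$ have the form required in Definition 2.1. As $\Lambda'\to\infty$, the derivatives of $\chi$ tend to zero uniformly. The difference between $\mathrm{scal}(B_a)$ and $\mathrm{scal}(g_0)+\mathrm{scal}(h_{a\chi})$ therefore tends to zero uniformly. The latter sum is uniformly positive. ∎

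### 3.2 Rotationally symmetric walls

Round off the corner of the quadrant $\{u\le0,\ t\ge0\}\subset\mathbb R^2$ from the inside, obtaining a smooth convex region with small boundary curvature. Let $\bar\phi$ be the composition of its signed distance function with $\omega$.

Then $\bar\phi$ is smooth and concave, $|d\bar\phi|=1$ on $\{\bar\phi\le1\}$, and $\bar\phi\le\min(-u,t)$. For some $L$ we have $\bar\phi=\omega(t)$ if $u\le-L$, and $\bar\phi=\omega(-u)$ if $t\ge L$.

For $b\ge L+1$, the function $\bar\phi(|x|-b,t)$ is a $k$-wall. It depends on $x$ only where $|x|\ge1$. Its derivatives are therefore bounded, independently of $b$, on the set where its value is at least $-1$.

Now fix a family in $C_p$. By Lemmas 2.2 and 2.4, we can choose $\lambda>\rho$ so that the following two statements hold.

- For every $b\ge\lambda(L+1)$, the family $G\langle\bar\phi_\lambda(|x|-b,t)\rangle$ represents $\sigma_k$ of the given family.
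- The metric $\hat G=G\langle\bar\phi_\lambda\rangle$ on $Q=N_p\times\mathbb R^2$ has $\mathrm{scal}(\hat G)\ge\kappa$.

Write $\hat G=g+du^2+dt^2+\hat A$. The tensor $\hat A$ has the following properties:

(P1) $\hat A=0$ if $u\ge\rho$ or $(y,t)\notin U$.

(P2) $\hat A=A$ if $u\le-\lambda L$.

(P3) For $t\ge\lambda L$, the tensor $\hat A$ is independent of $t$ and has no $dt$-components.

These properties reduce all estimates on $\hat G$ to a compact set. So there is a $c\ge1$ such that, with respect to $\hat G$,
$$|\mathrm{Ric}|\le c,\qquad c^{-1}\le|du|\le c,\qquad|\nabla^2u|\le c,\qquad|\Delta u|\le c. \tag{3}$$

### 3.3 The null-homotopy

The following estimate allows a wall to pass through the tip of a two-dimensional torpedo. It is proved in the Appendix.

**Lemma 3.3.** *Let $(Q,\hat G)$ be a Riemannian manifold and $u\colon Q\to\mathbb R$ a function such that (3) holds. There is an $\varepsilon_0>0$, depending only on $c$ and $\dim Q$, with the following property. For $\varepsilon\le\varepsilon_0$, the hypersurface*
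$$\{(q,w)\in Q\times\mathbb R^2:\ (u(q),w)\in T_\varepsilon\}\ \subset\ \big(Q\times\mathbb R^2,\ \hat G+|dw|^2\big)$$
*has scalar curvature at least $\mathrm{scal}(\hat G)(q)$ at each point $(q,w)$.*

*Proof of Theorem A.* By Lemma 2.5, it suffices to contract $\sigma_2$ of a given family. Let $k=2$, and choose $\lambda$ and $c$ as in Section 3.2. Then choose, in this order:

- $\varepsilon$ as in Lemma 3.3;
- $\delta=\min\big(1,\ \kappa/(4c^2+4c)\big)$, so that $\delta\le\kappa/8$;
- $\Lambda$ as in Lemma 3.1;
- $\Lambda'$ as in Lemma 3.2.

For $b\in\mathbb R$, define
$$Z_b\colon N_p\times\mathbb R^2\times\mathbb R\to Q,\qquad Z_b(n,x,t)=\big(n,\ z(|x|)-b,\ t\big),$$
and put
$$H_{a,b}=B_a+Z_b^*\hat A .$$
The parameter $a$ grows the finger, and $b$ is the position of the vertical part of the wall. By (P1) and (P3), these tensors have the form required in Definition 2.1, with a common width when $b$ is bounded. They depend continuously on $(G,a,b)$.

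Put $b_1=2\Lambda+1+\lambda(L+1)$. We move $(a,b)$ along the three segments
$$(0,b_1)\longrightarrow(1,b_1)\longrightarrow(1,-\rho)\longrightarrow(0,-\rho).$$

At the starting point we have
$$H_{0,b_1}=G\big\langle\bar\phi_\lambda(|x|-c_\varepsilon-b_1,\ t)\big\rangle.$$
For $r\ge r_\varepsilon$ this follows from $z(r)=r-c_\varepsilon$, and for $r\le r_\varepsilon$ from (P2). So the starting family represents $\sigma_2$.

It remains to show that $H_{a,b}$ is a psc metric along the three segments. Where $(y,t)\notin U$ it equals $B_a$, by (P1), and Lemma 3.2 applies. We may therefore work on the open set on which $\chi$ is identically $1$.

*First segment: growing the finger.* On $\{r>2\Lambda\}$ the metric does not depend on $a$. On $\{r<2\Lambda+1\}$ we have $z(r)-b_1\le-\lambda L$. By (P2), $H_{a,b_1}$ is there the Riemannian product $G+h_a$, whose scalar curvature is at least $2\kappa-6\delta>0$.

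*Second segment: moving the wall.* On $\{r>r_\varepsilon\}$, the substitution $u=r-c_\varepsilon-b$ identifies $H_{1,b}$ with the warped product $\hat G+f(r)^2d\theta^2$. By (A.1), (3) and Lemma 3.1, its scalar curvature is
$$\mathrm{scal}(\hat G)-2\,\frac{f''|du|^2+f'\Delta u}{f}\ \ge\ \kappa-2\delta(c^2+c)\ \ge\ \frac{\kappa}{2}.$$

On $\{r<\Lambda\}$, consider the embedding into $Q\times\mathbb R^2$ given by
$$(n,x,t)\longmapsto\big(Z_b(n,x,t),\ \tau(r)\,x/r\big).$$
Its image lies in the hypersurface of Lemma 3.3 for the function $u+b$, which also satisfies (3). Since $z'^2+\tau'^2=1$, it pulls $\hat G+|dw|^2$ back to
$$g+dt^2+dr^2+\tau^2d\theta^2+Z_b^*\hat A=H_{1,b}.$$
So $H_{1,b}$ is a Riemannian metric there, with scalar curvature at least $\kappa$.

*Third segment: removing the finger.* For $b=-\rho$ we have $z(r)-b\ge\rho$, so $Z_b^*\hat A=0$ by (P1). Thus $H_{a,-\rho}=B_a$, which is psc and equals the base point for $a=0$.

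This contracts $\sigma_2$ of the family to the base point. A family in the homotopy colimit lies in a finite stage, so it is null-homotopic as well. ∎

## 4 Applications to the Comparison Map

We now relate the spaces $C_p$ to the comparison map. We use the sequence of fibrations that underlies Hertl's spectral sequence.

Let $\mathcal R_p$ be the space of psc metrics on $N_p$ that agree with $g$ outside a compact set, with the colimit topology. The map $\partial\colon C_p\to\mathcal R_p$ has fibre $\mathcal R_{p+1}$ over $g$.

This map lifts smooth homotopies of families. If $g'_a$ is such a homotopy with $g'_0=\partial G$, then for large $\Lambda$ a lift is given by
$$G_a=G+g'_{a\beta(t/\Lambda)}-g'_0 .$$
As in [He23, §6.1], smoothing of homotopies gives a long exact sequence
$$\cdots\to\pi_{q+1}(\mathcal R_p)\xrightarrow{\ \Sigma\ }\pi_q(\mathcal R_{p+1})\to\pi_q(C_p)\xrightarrow{\ \partial\ }\pi_q(\mathcal R_p)\to\cdots . \tag{4}$$
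The formula for the lift shows that, up to sign, $\Sigma$ is the slow suspension in one parameter.

We need two facts from [He23, Theorem A and §3.4].

- The set $\pi_p(\widetilde{\mathcal R}^+(M),g_0)$ is the quotient of $\pi_0(\mathcal R_p)$ by concordance relative to infinity. So the quotient map $c_{p,0}$ is surjective, and its kernel is the image of $\pi_0(C_p)$.
- For $p\ge1$, juxtaposition of metrics induces the group structure. So $\pi_0(\mathcal R_p)$ is a monoid and $c_{p,0}$ is a homomorphism.

The map $\Sigma$ into this monoid is also a homomorphism, since suspension turns concatenation into juxtaposition. With a suitable choice of signs, the comparison maps satisfy $c_{p,q+1}=c_{p+1,q}\circ\Sigma$.

*Proof of Theorem B.* By Theorem A, $\sigma\circ\sigma$ is trivial on every $\pi_q$. If both factors have trivial kernel, then $\pi_q(C_p)$ is trivial. If both are surjective, then $\pi_q(C_{p+2})$ is trivial. This proves that (a) implies (b), and reduces the last assertion to the equivalence. Clearly (b) implies (a).

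Assume (b). The maps $c_{p,0}$ are surjective and have trivial kernel. By (4), the map $\Sigma\colon\pi_q(\mathcal R_p)\to\pi_{q-1}(\mathcal R_{p+1})$ has trivial kernel for $1\le q\le m$ and is surjective for $1\le q\le m+1$. Induction on $q$ gives (c).

Assume (c), and let $\xi\in\pi_q(C_p)$ with $q\le m$. The element $\partial\xi$ lies in the kernel of $c_{p,q}$, so it is trivial. Hence $\xi$ is the image of some $w\in\pi_q(\mathcal R_{p+1})$. Choose $v\in\pi_{q+1}(\mathcal R_p)$ with $c_{p,q+1}(v)=c_{p+1,q}(w)^{-1}$. Then $w\cdot\Sigma v$ lies in the kernel of $c_{p+1,q}$, so it is trivial. Thus $w=\Sigma(v^{-1})$, and $\xi$ is trivial by (4). This proves (b). ∎

In low dimensions, the known counterexamples now show that stability fails.

**Corollary 4.1.** *(i) There are closed psc 4-manifolds for which one of the maps $\pi_0(C_0)\to\pi_0(C_1)\to\pi_0(C_2)$ has non-trivial kernel.*

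*(ii) For every closed orientable psc manifold of dimension two or three, some map $\sigma\colon\pi_q(C_p)\to\pi_q(C_{p+1})$ has non-trivial kernel.*

*Proof.* Ruberman found concordant psc metrics $g_0,g_1$ on a 4-manifold that are not isotopic [Ru01]. A concordance between them is a non-trivial element of $\pi_0(C_0)$, so (i) follows from Theorem A.

In dimensions two and three, one of the maps $c_{0,q}$ is not surjective [He23, §5.2]. So (ii) follows from Theorem B. ∎

## 5 Psc $h$-Cobordisms

We extend the stabilisation from cylinders to cobordisms and prove Theorem C.

### 5.1 Foundations

A *cobordism on $N_p$ of width $\rho$* is a manifold $W$ obtained from $N_p\times\mathbb R$ by replacing the block $M\times U$ with a manifold that is compact apart from a cylindrical end. It comes with a smooth function $T\colon W\to\mathbb R$ that

- equals $t$ outside the block,
- takes values in $[-\rho,\rho]$ on the compact part, and
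- is the cylinder coordinate on $T^{-1}[\rho,\infty)=N'\times[\rho,\infty)$.

Thus $W$ is the elongation of a compact cobordism on $M\times D^p$ that is trivial along the boundary. A metric $G$ on $W$ is *collared* if it equals $g+dt^2$ outside the block and has the form $\partial G+dT^2$ on $\{T\ge\rho\}$. Both the functions $T$ and the collared metrics form convex sets.

For a compact manifold $X$, let $\mathcal H_p(X)$ be the set of bundles over $X$ of such cobordisms that are $h$-cobordisms. Two bundles are identified if they are the ends of a bundle over $X\times[0,1]$. Define $\mathcal H^{\mathrm{psc}}_p(X)$ in the same way, using bundles with a fibrewise collared psc metric.

Let $s$ be a function on $\mathbb R^\ell$ with $|ds|=1$ on $\{|s|\le\rho\}$. Put
$$W\langle s\rangle=\{(w,v)\in W\times\mathbb R^\ell:\ T(w)=s(v)\},\qquad G\langle s\rangle=\big(G+g_{\mathrm{eucl}}-ds^2\big)\big|_{W\langle s\rangle}.$$
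For $W=N_p\times\mathbb R$ this is formula (1). For a wall $\phi$, the manifold $W\langle\phi_\lambda\rangle$ is a cobordism on $N_{p+k}$, with the last coordinate of $v$ as its function $T$. For $k=1$ it is $W\times I$ bent into a U, with collars attached on both sides. This is the usual stabilisation of $h$-cobordisms.

Lemma 2.2 holds in this setting. Near a point of the slab, choose Euclidean coordinates $(v_1,v')$ with $ds=dv_1$ at that point. Then $(s,v')$ are local coordinates on $\mathbb R^\ell$, and they identify $W\langle s\rangle$ locally with $W\times\mathbb R^{\ell-1}$. The 2-jet of $G\langle s\rangle$ tends to that of $G+|dv'|^2$ as $D^2s$ and $D^3s$ tend to zero.

Lemmas 2.4 and 2.5 use only this estimate, properties of walls, and the composition formula, which remains valid. Their homotopies now become bundles over $X\times[0,1]$. So $\sigma_k=\sigma^k$ is defined on $\mathcal H_p(X)$ and on $\mathcal H_p^{\mathrm{psc}}(X)$, and it commutes with the forgetful map $F$.

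### 5.2 The canonical metric

**Proposition 5.1.** *There is a map $\Theta\colon\mathcal H_p(X)\to\mathcal H^{\mathrm{psc}}_{p+3}(X)$ with $F\circ\Theta=\sigma^3$ and $\Theta\circ F=\sigma^3$.*

*Proof.* Let $W\to X$ be a bundle of width $\rho$. Choose any fibrewise collared metric $G$, not necessarily psc. Choose $\lambda>\rho$ and $b\ge\lambda(L+1)$, and put
$$s(x,t)=\bar\phi_\lambda(|x|-b,t)\quad(x\in\mathbb R^3),\qquad\hat G=G\langle\bar\phi_\lambda\rangle.$$
The metric $\hat G$ satisfies (3) for some $c$.

Take the metrics $h_a$ of Section 3.1 for $k=3$, with $r_\varepsilon<\lambda/2$ and $\Lambda>b+\rho$. Extend the first factor of $\chi$ by $1$ over the replaced block. Define
$$\Theta_a=\big(G+dt^2+h_{a\chi}-ds^2\big)\big|_{W\langle s\rangle}.$$

Let $V\subset W\langle s\rangle$ be the set of points for which $w$ lies in the replaced block. Outside $V$ we have $\Theta_a=B_a$. This is psc if $\Lambda$ and $\Lambda'$ are chosen as in Lemma 3.2.

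On $V$ we have $s\ge-\rho$, hence $t\ge-\rho$ and $r\le b+\rho<\Lambda$. So $\chi=1$ near $V$. With $r_0=b-\lambda L\ge\lambda$, the metric $\Theta_a$ has two descriptions near $V$:

1. For $r<r_0$, it is the Riemannian product $G+h_a$.
2. For $r>r_0/2$, it is the warped product $\hat G+f_a^2\,g_{S^2}$, where $r=u+b$ and $f_a=(1-a)r+a\varepsilon$.

*The metric $\Theta_1$ is psc for small $\varepsilon$.* The three-dimensional torpedo $T_1$ has uniformly positive scalar curvature. Away from the tip this follows from $0\le\tau'<1$ and $\tau''\le0$, and at the tip from strict convexity. By scaling, $\mathrm{scal}(h_1)\ge c'/\varepsilon^2$ on $\{r\le\Lambda\}$, for a constant $c'>0$. For $a=1$, both descriptions are therefore Riemannian products of a metric with bounded curvature and a metric with scalar curvature at least $c'/\varepsilon^2$. The first factor does not depend on $\varepsilon$, so the claim follows.

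We define $\Theta[W]=[W\langle s\rangle,\Theta_1]$. Two choices of $(G,\lambda,b)$ are joined by linear interpolation. The remaining conditions say that $\varepsilon$ is small, that $\Lambda$ is large in terms of $\varepsilon$, and that $\Lambda'$ is large in terms of both. They can be met uniformly on compact sets of parameters. Applying the construction to bundles over $X\times[0,1]$ therefore shows that $\Theta$ is well defined. By construction, $F\circ\Theta=\sigma^3$.

*If $G$ is psc, then the whole path $\Theta_a$ can be made psc.* Choose $\lambda$ as in Section 3.2, so that $\mathrm{scal}(\hat G)\ge\kappa$ and $\Theta_0=G\langle s\rangle$ represents $\sigma^3[W,G]$. In the first description we have $\mathrm{scal}(h_a)\ge0$, because $r<\Lambda$. In the second we have $f_a''=0$ and $0\le f_a'/f_a\le1/r$. Formula (A.1) and the bounds (3) give
$$\mathrm{scal}(\Theta_a)\ \ge\ \kappa-\frac{4c}{r}-\frac{2c^2}{r^2}.$$
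The constant $c$ does not depend on $b$, and $r>r_0/2$. So the right-hand side is positive if $b$ is large. The path from $\Theta_0$ to $\Theta_1$ shows that $\Theta\circ F=\sigma^3$. ∎

*Proof of Theorem C.* For every bundle $W$ we have $\sigma^3[W]=F(\Theta[W])$, which gives surjectivity. If $F\xi=F\xi'$, then $\sigma^3\xi=\Theta F\xi=\Theta F\xi'=\sigma^3\xi'$, which gives injectivity. The $h$-cobordism condition was not used. ∎

## 6 What Remains Open

The stable part of the programme proposed in [He23] is now determined. The stable psc pseudoisotopy space vanishes, and stable psc $h$-cobordisms carry exactly the information of the underlying smooth ones. Whether the unstable spaces $C_p$ are contractible in high dimensions is not settled here. By Theorem A, an invariant that detects a non-trivial homotopy class in one of them cannot be preserved by stabilisation.

We also do not know whether a single stabilisation is already null-homotopic. The free face of $\sigma(G)$ is the concordance $G$ followed by its mirror image. A positive answer would therefore make every psc concordance invertible up to isotopy, which is itself a weak form of the conjecture (compare [FH26, Appendix E]). Our argument stops at this point because a one-dimensional finger has no tip through which the wall could leave.

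## Appendix: Formulas in Riemannian Geometry

For a positive function $f$ on a Riemannian manifold $(Q,\hat G)$ and the unit sphere $S^j$, the warped product formula reads
$$\mathrm{scal}\big(\hat G+f^2g_{S^j}\big)=\mathrm{scal}(\hat G)+j(j-1)\frac{1-|df|^2}{f^2}-2j\,\frac{\Delta f}{f}. \tag{A.1}$$
For a hypersurface with unit normal $\mathbf n$ and second fundamental form $\mathrm{II}$, the Gauss equation gives
$$\mathrm{scal}=\overline{\mathrm{scal}}-2\,\overline{\mathrm{Ric}}(\mathbf n,\mathbf n)+\mathfrak q(\mathrm{II}),\qquad\mathfrak q(S)=(\operatorname{tr}S)^2-|S|^2, \tag{A.2}$$
where the bars refer to the ambient manifold.

*Proof of Lemma 3.3.* We write $c_1,c_2,\dots$ for positive constants that depend only on $c$ and $\dim Q$. The functions $\psi$, $\psi''$ and $\mu$ are evaluated at $u/\varepsilon$, which is non-negative on the hypersurface. We may assume $\varepsilon\le1$, and by continuity it suffices to consider points with $w\ne0$.

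The hypersurface is a level set of
$$P=\tfrac12|w|^2+\tfrac12\varepsilon^2\psi(u/\varepsilon).$$
We have
$$\nabla P=w-\tfrac12\varepsilon\mu\nabla u,\qquad|\nabla P|=\varepsilon D,\qquad D^2=1-\psi+\tfrac14\mu^2|du|^2.$$
The functions $1-\psi$ and $\mu$ have no common zero on $[0,\infty)$, and both are constant on $[1,\infty)$. Hence $D$ and $\mu+2(1-\psi)$ are bounded above and below by positive constants.

The Hessian of $P$ is $S+E$, where
$$S=|dw|^2+\tfrac12\psi''\,du^2,\qquad E=-\tfrac12\varepsilon\mu\,\nabla^2u .$$
So $\mathrm{II}=(S+E)/(\varepsilon D)$ on the tangent space, with $|S|\le c_1$ and $|E|\le c_1\varepsilon\mu$.

Define an angle $\alpha$ by $\cos\alpha=\sqrt{1-\psi}/D$ and $\sin\alpha=\mu|du|/(2D)$. The tangent space is the orthogonal sum of $\ker du\subset TQ$, the line spanned by the angular unit vector $e_\theta\in\mathbb R^2$, and the line spanned by
$$e=\cos\alpha\,\frac{\nabla u}{|du|}+\sin\alpha\,\frac{w}{|w|}.$$
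The form $S$ is diagonal in this decomposition. It vanishes on $\ker du$ and satisfies $S(e_\theta,e_\theta)=1$. By (2),
$$S(e,e)=\sin^2\alpha+\tfrac12\psi''|du|^2\cos^2\alpha\ \ge\ \frac{\mu\,|du|^2}{4D^2}\big(\mu+2(1-\psi)\big)\ \ge\ c_2\,\mu .$$
Thus $\mathfrak q(S)\ge2c_2\mu$ on the tangent space, and therefore
$$\mathfrak q(S+E)\ge(2c_2-c_3\varepsilon)\,\mu.$$

The component of $\mathbf n$ tangent to $Q$ has length $\sin\alpha$, so $|\overline{\mathrm{Ric}}(\mathbf n,\mathbf n)|\le c_4\mu$. Formula (A.2) now gives
$$\mathrm{scal}\ \ge\ \mathrm{scal}(\hat G)+\mu\left(\frac{2c_2-c_3\varepsilon}{\varepsilon^2D^2}-2c_4\right).$$
The bracket is positive for all sufficiently small $\varepsilon$. ∎
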